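\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}

\title{On independent domination of near-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\it independent dominating set} of a graph $G$ is a set of pairwise non-adjacent vertices that contains a neighbor of every other vertex, and $i(G)$ denotes the least size of such a set.
A {\it near-triangulation} is a $2$-connected plane graph whose bounded faces are triangles.
It is a {\it triangulation} if its outer face is a triangle as well.

Strengthening a theorem of Matheson and Tarjan, we prove that every near-triangulation $G$ satisfies $i(G)\le\frac13|V(G)|$, and this is best possible.
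The result settles a question of Botler, Fernandes, and Guti\'errez, who obtained the constant $\frac5{12}$.
For triangulations, the constant $\frac13$ is due to Francis, Illickan, Jose, and Rajendraprasad, who left open whether it can be lowered for large graphs.
We show that it can: apart from the triangle and the octahedron, every triangulation $G$ satisfies $i(G)\le\left(\frac13-\frac1{8000}\right)|V(G)|$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and they are simple unless we call them multigraphs.
A set $D$ of vertices of a graph $G$ is {\it dominating} if every vertex of $G$ belongs to $D$ or is adjacent to a vertex of $D$.
The least size of a dominating set is the {\it domination number} $\gamma(G)$.

The {\it independent domination number} $i(G)$ is the least size of a set that is both independent and dominating.
These sets are exactly the maximal independent sets, so every independent set extends to one.
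Clearly $\gamma(G)\le i(G)$.
The survey~\cite{GH13} gives the history of this parameter.

Our subject is the largest possible ratio of $i(G)$ to $|V(G)|$ for plane graphs with triangular faces.
A {\it near-triangulation}, also called a triangulated disc, is a $2$-connected plane graph in which every bounded face is a triangle.
If the outer face is also a triangle, then it is a {\it triangulation}.
The study of domination in these graphs starts with the following result of Matheson and Tarjan.

\begin{theorem}[\cite{MT}]\label{thm:MT}
If $G$ is a near-triangulation, then $\gamma(G)\le\frac13|V(G)|$, and the constant is best possible.
\end{theorem}

For independent domination, Goddard and Henning~\cite{GH20} proved that $i(G)\le\frac12|V(G)|$ for every planar graph $G$ with minimum degree at least $2$.
They also asked whether every triangulation has three disjoint independent dominating sets.
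Botler, Fernandes, and Guti\'errez~\cite{BFG} then asked for the independent counterpart of Theorem~\ref{thm:MT}.

\begin{question}[\cite{BFG}]\label{q:near}
What is the least $\varepsilon$ such that $i(G)\le\varepsilon|V(G)|$ for every near-triangulation $G$?
\end{question}

They proved $\varepsilon\le\frac5{12}$.
For triangulations they obtained the constant $\frac38$, lowered it to $\frac13$ when the minimum degree is $5$, and conjectured that the degree condition is unnecessary.
Francis, Illickan, Jose, and Rajendraprasad~\cite{FIJR} confirmed this conjecture.

\begin{theorem}[\cite{FIJR}]\label{thm:FIJR}
If $G$ is a triangulation, then $i(G)\le\frac13|V(G)|$.
\end{theorem}

Theorem~\ref{thm:FIJR} does not transfer to near-triangulations by triangulating the outer face, since a dominating set may rely on the added edges.
As far as we know, $\frac5{12}$ has remained the best upper bound in Question~\ref{q:near}.
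Our main result shows that the answer is $\frac13$.

\begin{theorem}\label{thm:near}
If $G$ is a near-triangulation, then $G$ has independent dominating sets $D_1,D_2,D_3$, not necessarily distinct, with $|D_1|+|D_2|+|D_3|\le|V(G)|$.
In particular, $i(G)\le\frac13|V(G)|$.
\end{theorem}

The bound $\lfloor n/3\rfloor$ is attained for every order $n\ge3$.
For $n\ge4$, let $k=\lfloor n/3\rfloor$, take a triangulated polygon on $n-k$ vertices, and choose $k$ pairwise disjoint edges of its boundary.
For each chosen edge, add a vertex adjacent to its two ends.
The $k$ new vertices have disjoint closed neighborhoods, so every dominating set has at least $k$ vertices.

\medskip

These examples have a long outer cycle, and one expects a smaller constant for triangulations.
For ordinary domination, Matheson and Tarjan~\cite{MT} conjectured that $\frac14$ suffices for large triangulations.
\v Spacapan~\cite{S} was the first to go below $\frac13$, with the constant $\frac{17}{53}$ for triangulations on more than $6$ vertices.
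Christiansen, Rotenberg, and Rutschmann~\cite{CRR} reached $\frac27$ for those on more than $10$ vertices.

For independent domination, the triangle $K_3$ and the octahedron $K_{2,2,2}$ attain equality in Theorem~\ref{thm:FIJR}, while an infinite family of Goddard and Henning has ratio at least $\frac6{19}$, see~\cite{GH20,FIJR}.
Francis et al.~\cite{FIJR} left open whether their bound can be improved for large triangulations.
Our second result lowers the constant as soon as the two small examples are excluded.

\begin{theorem}\label{thm:tri}
If $T$ is a triangulation other than $K_3$ and $K_{2,2,2}$, then $i(T)\le\left(\frac13-\frac1{8000}\right)|V(T)|$.
\end{theorem}

In particular, these two graphs are the only ones with equality in Theorem~\ref{thm:FIJR}.
We have not optimized the constant in Theorem~\ref{thm:tri}, and we do not know its best value.

\begin{question}
Is there a constant $c$ such that $i(T)\le\frac6{19}|V(T)|+c$ for every triangulation $T$?
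\end{question}

Our proofs resemble a scheme that Cho, Choi, and Park~\cite{CCP}, building on Lam, Shiu, and Sun~\cite{LSS}, used for regular graphs: make an extremal choice, learn its local structure from exchanges, and add up the local information by discharging.
They apply it to one independent dominating set.
We work with several sets at once, which are obtained by extending color classes as in~\cite{GH20,BFG}.
The colorings come from the Four Color Theorem~\cite{AH,AHK}, which says that every loopless planar multigraph has a proper $4$-coloring.

Section~\ref{sec:near} contains the proof of Theorem~\ref{thm:near}.
There we discard one color class, chosen as small as possible, and show that the discarded vertices pay for extending the other three.
Section~\ref{sec:tri} contains the proof of Theorem~\ref{thm:tri}.
The treatment of vertices of degree $4$ there is taken from~\cite{FIJR}.
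The new part concerns vertices of degree $6$, and it uses the exchange of~\cite{CCP}, in which a vertex replaces its neighbors in an independent dominating set.

We use the following notation.
The degree, the neighborhood, and the closed neighborhood of a vertex $v$ of $G$ are $\deg_G(v)$, $N_G(v)$, and $N_G[v]$.
A {\it $k$-vertex} is a vertex of degree $k$.
All colorings are proper.
Suppose that $v$ is a vertex of a near-triangulation that is not on the outer cycle, or any vertex of a triangulation other than $K_3$.
Then the neighbors of $v$, in their cyclic order around $v$, form a cycle.
We call this cycle the {\it link} of $v$ and denote it by $L(v)$.

\section{Independent domination of near-triangulations}\label{sec:near}

This section is devoted to Theorem~\ref{thm:near}.
For a graph $H$ and a partition $\cP$ of $V(H)$, let $H/\cP$ be the multigraph obtained by deleting the edges inside each part and identifying each part to a single vertex.
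The {\it degree} of a part is its degree in $H/\cP$.
Put
\[\beta(H,\cP)=|E(H/\cP)|-|\cP|+1.\]

Let $G$ be a near-triangulation with outer cycle $C$.
Choose a set $O\subseteq V(G)\setminus V(C)$ such that
\begin{itemize}
\item[(1)] $O$ is independent and $G-O$ is $3$-colorable, and
\item[(2)] subject to (1), $|O|$ is minimum.
\end{itemize}
To see that such a set exists, add a vertex adjacent to all of $V(C)$ and take a $4$-coloring of the resulting planar graph.
The vertices of $G$ that have the color of the new vertex satisfy (1).

Let $H_0=G-O$, and let $X_0$ be the set of vertices of $H_0$ that lie in no triangle of $H_0$.
Let $\cP_0$ be the partition of $V(H_0)$ into the singletons of $X_0$ and the vertex sets of the components of $H_0-X_0$.

\begin{claim}\label{clm:basic}
The graph $H_0$ has the following properties.
\begin{itemize}
\item[\rm(i)] In every $3$-coloring of $H_0$, each vertex of $O$ has neighbors of all three colors.
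\item[\rm(ii)] $H_0$ is connected and has minimum degree at least $2$.
\item[\rm(iii)] $\beta(H_0,\cP_0)\le|O|$.
\end{itemize}
\end{claim}

\begin{proof}
If a color is missing from the neighborhood of $o\in O$, then $o$ can be moved from $O$ to that color class.
This contradicts (2), so (i) holds.

The link of every $o\in O$ is a cycle of $H_0$.
Thus a path of $G$ through $o$ can be rerouted along $L(o)$, and $H_0$ is connected.
A vertex of $C$ has two neighbors on $C$.
The link of any other vertex is a cycle, and so it has at least two vertices outside the independent set $O$.
This proves (ii).

Let $t$ be the number of bounded faces of $G$ that are incident with no vertex of $O$.
The bounded faces of $H_0$ are these $t$ faces and one face for each vertex of $O$.
The former are also bounded faces of $H_0-X_0$.
If $H_0-X_0$ has $k$ components, then Euler's formula gives
\begin{align*}
|E(H_0)|-|V(H_0)|+1&=t+|O|,\\
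|E(H_0-X_0)|-|V(H_0-X_0)|+k&\ge t.
\end{align*}
The difference of the left sides is $\beta(H_0,\cP_0)$, which proves (iii).
\end{proof}

By (i), we may recolor $H_0$ freely without affecting the domination of $O$.
Given a $3$-coloring of a graph, call a vertex {\it poor} if all of its neighbors have the same color.
The next statement provides the coloring that we need.
It does not involve planarity.

\begin{theorem}\label{thm:poor}
Let $H$ be a $3$-colorable graph, and let $\cP$ be a partition of $V(H)$ such that $H/\cP$ is connected.
Let $X\subseteq V(H)$ be such that $\{x\}\in\cP$ and $\deg_H(x)\ge2$ for all $x\in X$.
If $X\ne V(H)$ or $H$ is not a cycle, then $H$ has a $3$-coloring in which every independent set of poor vertices of $X$ has size at most $\beta(H,\cP)$.
\end{theorem}

\begin{proof}
Take a counterexample $(H,\cP,X)$ with $|\cP|$ minimum, and write $\beta=\beta(H,\cP)$.
If $|\cP|=1$, then $X=\emptyset$ and $\beta=0$, and any $3$-coloring will do.
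Hence $|\cP|\ge2$.

\begin{claim}\label{clm:bridge}
The multigraph $H/\cP$ has no bridge.
\end{claim}

\begin{proof}
Suppose that an edge $x_1x_2$ of $H$ is a bridge of $H/\cP$.
Then $H-x_1x_2$ is the disjoint union of graphs $H_1$ and $H_2$ with $x_j\in V(H_j)$, and $\cP$ splits into partitions $\cP_j$ of $V(H_j)$ with $H_j/\cP_j$ connected.
Moreover, $\beta=\beta(H_1,\cP_1)+\beta(H_2,\cP_2)$.
Let $X_j=(X\cap V(H_j))\setminus\{x_j\}$.
Since $X_j\neq V(H_j)$, the theorem applies to $(H_j,\cP_j,X_j)$ and yields a $3$-coloring of $H_j$.

If $x_j\in X$, then $x_j$ has a neighbor $y_j$ in $H_j$.
Permute the colors on $H_j$ so that $x_j$ has color $j$ and $y_j$, if defined, has color $3$.
This gives a $3$-coloring of $H$ in which no vertex of $X\cap\{x_1,x_2\}$ is poor.
An independent set of poor vertices of $X$ therefore has size at most $\beta(H_1,\cP_1)+\beta(H_2,\cP_2)=\beta$, a contradiction.
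\end{proof}

\begin{claim}\label{clm:degree}
Every part has degree at least $3$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:bridge}, every part has degree at least $2$.
Suppose that some part has degree $2$.
If every edge leaving a part of degree $2$ ends at a $2$-vertex in $X$, then the connectivity of $H/\cP$ forces $H$ to be a cycle with $X=V(H)$, which is excluded.
So there is a part $P$ that is left by exactly two edges $pa$ and $p'b$, where $p,p'\in P$ and $b$ is not a $2$-vertex in $X$.
We allow $p=p'$ or $a=b$.

Let $H'=H-P$, $\cP'=\cP\setminus\{P\}$, and $X'=X\setminus(P\cup\{a\})$.
By Claim~\ref{clm:bridge}, $H'/\cP'$ is connected, and $\beta(H',\cP')=\beta-1$.
The only vertex of $X'$ that can lose an edge is $b$.
If $b\in X'$, then $\deg_H(b)\ge3$ and $b\neq a$, so $\deg_{H'}(b)\ge2$.
Also $X'\ne V(H')$, as $a\notin X'$.
Hence $H'$ has a $3$-coloring in which every independent set of poor vertices of $X'$ has size at most $\beta-1$.

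Take a $3$-coloring of $H[P]$ and consider the three cyclic shifts of its colors.
Each of the edges $pa$ and $p'b$ rules out exactly one shift, so some shift extends the coloring of $H'$ to $H$.
A vertex of $X'$ that is poor in $H$ is also poor in $H'$.
If $P$ meets $X$, then $P=\{p\}$, so in all cases $X\setminus X'\subseteq\{p,a\}$.
Since $p$ and $a$ are adjacent, an independent set of poor vertices of $X$ has size at most $(\beta-1)+1$, a contradiction.
\end{proof}

We now show by discharging that every independent set $S\subseteq X$ has size less than $\beta$.
Then any $3$-coloring of $H$ has the required property, which is the final contradiction.
Regard $S$ as a set of parts.
Give each part of degree $d$ the initial charge $\frac d2-1$, so that the total charge is $\beta-1$, and apply one rule.
\begin{itemize}
\item[{\bf[R]}] Each part outside $S$ sends $\frac16$ along every edge that joins it to $S$.
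\end{itemize}
By Claim~\ref{clm:degree}, a part of degree $d$ outside $S$ keeps at least $\frac d2-1-\frac d6\ge0$.
Since $S$ is independent, a part of degree $d$ in $S$ ends with $\frac d2-1+\frac d6\ge1$.
Thus $|S|\le\beta-1$.
\end{proof}

We return to $G$ and finish the proof of Theorem~\ref{thm:near}.

\medskip
{\bf Case 1}: $H_0$ is a cycle and $X_0=V(H_0)$.

Then $H_0=C$ and $C$ is not a triangle, so there is a vertex $o\in O$.
Its link is a cycle of $H_0$, so $L(o)=C$ and $G$ is a wheel with center $o$.
We take $D_1=D_2=D_3=\{o\}$.

\medskip
{\bf Case 2}: $H_0$ is not a cycle or $X_0\ne V(H_0)$.

By Claim~\ref{clm:basic}(ii), Theorem~\ref{thm:poor} applies to $(H_0,\cP_0,X_0)$.
Let $C_1,C_2,C_3$ be the classes of the resulting coloring, and extend each $C_j$ to a maximal independent set $D_j$ of $G$.
Let $S$ be the union of the sets $D_j\setminus C_j$.

If $v\in D_j\setminus C_j$, then color $j$ does not appear on $N_G[v]$.
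Hence $v\notin O$ by Claim~\ref{clm:basic}(i), and $v$ lies in no triangle of $H_0$.
The neighbors of $v$ in $H_0$ avoid both $j$ and the color of $v$, so $v$ is a poor vertex of $X_0$.
As $v$ has a neighbor of the third color, it lies in exactly two of $D_1,D_2,D_3$.
It follows that any two vertices of $S$ lie in a common $D_j$, so $S$ is independent.
By the choice of the coloring and Claim~\ref{clm:basic}(iii), $|S|\le|O|$.
Therefore
\[|D_1|+|D_2|+|D_3|=|V(G)|-|O|+|S|\le|V(G)|.\]

\section{Independent domination of triangulations}\label{sec:tri}

We now prove Theorem~\ref{thm:tri}.
Triangulations are regarded as drawn on the sphere, so one with $n$ vertices has $2n-4$ faces.

Call a face {\it octahedral} if its three vertices are $4$-vertices.
Let $xyz$ be such a face in a triangulation other than $K_{2,2,2}$.
Let $x^*,y^*,z^*$ be the third vertices of the other faces on the edges $yz,xz,xy$, respectively.
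The link of $x$ is $yzy^*z^*$, and similarly for $y$ and $z$.
Hence $x^*y^*z^*$ is a triangle, and the six vertices induce an octahedron whose non-adjacent pairs are $xx^*$, $yy^*$, and $zz^*$.
In particular, every neighbor of $x$ is adjacent to $x^*$.

If $x^*$ were a $4$-vertex, then $x^*y^*z^*$ would be a face and the whole graph would be $K_{2,2,2}$.
So $x^*,y^*,z^*$ have degree at least $5$.
Consequently, distinct octahedral faces are vertex-disjoint and no edge joins them.

We first prove a bound with an extra term for the octahedral faces, and remove this term at the end of the section.

\begin{theorem}\label{thm:four}
Let $G$ be a triangulation other than $K_3$ and $K_{2,2,2}$, with $n$ vertices and $q$ octahedral faces.
Then $G$ has independent dominating sets $D_1,\ldots,D_4$ such that
\[\sum_{j=1}^4|D_j|\le\left(\frac43-\frac1{285}\right)n+q,\]
and for each vertex $x$ of an octahedral face, some $D_j$ contains both $x$ and $x^*$.
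\end{theorem}

\begin{proof}
If $G$ consists of a $6$-cycle and two vertices adjacent to all of it, then $q=0$, and we let every $D_j$ consist of these two vertices.
Assume that $G$ is not this graph.

Let $Q$ be the set of vertices of octahedral faces, and let $K$ be the set of vertices that lie in a copy of $K_4$.
Every $3$-vertex belongs to $K$.
For a vertex $v$, let $W(v)$ consist of the edges incident with $v$ and the edges of $L(v)$.
Choose, in this order,
\begin{itemize}
\item a maximal independent set $F_4$ of $4$-vertices outside $K\cup Q$, and
\item a maximal set $F_6$ of $6$-vertices outside $K$ such that $W(u)\cap W(w)=\emptyset$ whenever $u\in F_6$ and $w\in(F_4\cup F_6\cup Q)\setminus\{u\}$.
\end{itemize}
The set $F=F_4\cup F_6$ is independent, and none of its vertices has a neighbor in $Q$.

We form a loopless plane multigraph $G'$ by adding edges to $G-F$.
If $u\in F_4$, then no two consecutive vertices of $L(u)$ are $4$-vertices, because $u\notin Q$.
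So $L(u)$ has two opposite vertices neither of which is a $4$-vertex, and we join them by a new edge.
If $u\in F_6$ and $L(u)=u_1u_2\cdots u_6$, then we add the edges $u_1u_3$, $u_3u_5$, and $u_5u_1$.

In a $4$-coloring of $G'$, at least three colors appear on the link of each $u\in F$.
If exactly three appear, then we give $u$ the fourth color, and otherwise we leave $u$ uncolored.
Choose a $4$-coloring of $G'$ for which the set $U$ of uncolored vertices is as small as possible.
We may assume that every $x\in Q$ has the same color as $x^*$.
Indeed, no vertex of $Q$ is adjacent to $F$ or incident with a new edge, so recoloring $Q$ in this way keeps the coloring proper and does not change $U$.

From now on we work with the resulting partial coloring of $G$.
A vertex $v$ is {\it happy} if all four colors appear on $N_G[v]$.

\begin{claim}\label{clm:happy}
The following vertices are happy:
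\begin{itemize}
\item[\rm(i)] the vertices of $F\cup K$,
\item[\rm(ii)] the $4$-vertices outside $Q$, and
\item[\rm(iii)] the neighbors of colored vertices of $F_6$.
\end{itemize}
\end{claim}

\begin{proof}
The vertices of $F$ are happy by construction.
Every copy of $K_4$ avoids $F$ and is thus completely colored.
This gives (i).

For (ii), let $v$ be a $4$-vertex outside $Q\cup F\cup K$.
It has a neighbor $u\in F_4$, say $L(v)=uawb$.
The edge added for $u$ is $ab$, so we may assume that $a,b,v$ have colors $1,2,3$, respectively.
If $u$ or $w$ is colored, then its color is $4$ and $v$ is happy.
Suppose that $u,w\in U$.
Since $va\in W(u)\cap W(w)$, we have $w\in F_4$, and the edge added for $w$ also joins $a$ and $b$.
Thus $a$ and $b$ are the only neighbors of $v$ in $G'$.
The vertices opposite to $v$ on $L(u)$ and $L(w)$ have color $4$.
If we recolor $v$ with $4$, then both $u$ and $w$ receive color $3$, and no other vertex of $F$ is affected.
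This contradicts the minimality of $U$.

For (iii), let $u\in F_6$ be colored.
Only three colors appear on $L(u)$, and $u_1,u_3,u_5$ have distinct colors.
So opposite vertices of $L(u)$ have the same color, and any three consecutive vertices have distinct colors.
Each $u_k$ sees these three colors and the color of $u$.
\end{proof}

Extend each color class $C_j$ to a maximal independent set $D_j$ of $G$.
A {\it token} at $v$ is a pair $(v,j)$ with $v\in D_j\setminus C_j$ and $v\notin Q$.
A vertex with a token is not happy.
By Claim~\ref{clm:happy}, it lies outside $F\cup K$, so it is colored, and it has degree at least $5$.

A face {\it carries} the tokens at its vertices, and it is {\it full} if its three vertices are colored.
A face meets each $D_j$ at most once and has at most one vertex in $U$.
Hence a full face carries at most one token, and any other face carries at most two.
For the same reason, each octahedral face accounts for at most one pair $(x,j)$ with $x\in Q$ and $x\in D_j\setminus C_j$.
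If $t$ is the number of tokens, then
\begin{equation}\label{eq:total}
\sum_{j=1}^4|D_j|\le n-|U|+t+q.
\end{equation}

Suppose that $v$ has a token and all of its neighbors are colored.
Since $v$ lies in two of the sets $D_j$, only the other two colors appear on $L(v)$, and $\deg_G(v)$ is even.
We call such a vertex a {\it hub} if its degree is $6$.
The faces at a hub are full, so a hub has exactly one token and its neighbors have none.

Let $h$ be the number of hubs.
Let $f_0$ be the number of faces that carry no token, and let $f_1$ be the number of faces that carry a token but are not incident with a hub.
Then
\begin{equation}\label{eq:faces}
2n-4=6h+f_0+f_1.
\end{equation}

\begin{claim}\label{clm:discharge}
We have $t-|U|\le h+\frac2{15}f_1$.
\end{claim}

\begin{proof}
Assign the initial charge $2$ to each face counted by $f_1$, the charge $15$ to each vertex of $U$, and the charge $-15$ to each token that is not at a hub.
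The total is $2f_1+15|U|-15(t-h)$.
We apply the following rules in order.
\begin{enumerate}[{\bf[R1]}]
\item Each $u\in U$ sends $\frac{15}{\deg_G(u)}$ to every incident face that carries a token.
\item Each face counted by $f_1$ divides its charge equally among its tokens.
\end{enumerate}
Faces and vertices end with non-negative charge.
It remains to show that a token at a vertex $v$ that is not a hub receives at least $15$.

Every face at $v$ is counted by $f_1$.
A full one gives the token $2$.
Any other has charge at least $2+\frac{15}6=\frac92$ after {\bf[R1]}, and so it gives the token more than $2$.
\begin{enumerate}[(1)]
\item Suppose that all faces at $v$ are full.

Then $\deg_G(v)\ge8$, and the token receives at least $16$.

\item Suppose that some but not all faces at $v$ are full.

There are at least two edges $vw$ that separate a full face from a face $vwu$ with $u\in U$.
They give distinct faces $vwu$, since neither face on the edge $vu$ is full.
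The tokens of $vwu$ are at $v$ or $w$, which lie on a common full face, so $vwu$ carries just one token.
Thus the token receives at least $2\cdot\frac92+2(\deg_G(v)-2)\ge15$.

\item Suppose that no face at $v$ is full.

Colored and uncolored vertices alternate on $L(v)$, so $\deg_G(v)\ge6$.
If $u,w,u'$ are consecutive on $L(v)$ with $u,u'\in U$, then $vw\in W(u)\cap W(u')$, and so $u,u'\in F_4$.
Hence the token receives at least $6\cdot\frac12\left(2+\frac{15}4\right)>15$.\qedhere
\end{enumerate}
\end{proof}

By \eqref{eq:total}, \eqref{eq:faces}, and Claim~\ref{clm:discharge}, we gain on the constant $\frac43$ unless almost all faces are incident with hubs.
To deal with that situation, we shrink the sets $D_j$ by exchanges.

Two distinct hubs {\it touch} if their links share an edge.
Touching hubs lie in the same two sets $D_j$, namely those whose colors do not appear on the shared edge.
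A hub is {\it inner} if every edge of its link lies on the link of another hub.
Two hubs are {\it partners} if they have a common neighbor $z$ of degree $4$.
As hubs are non-adjacent, they are then opposite on $L(z)$, and their links share two edges at $z$.

\begin{claim}\label{clm:hubs}
The hubs have the following properties.
\begin{itemize}
\item[\rm(i)] Every inner hub has a partner, and has no neighbor in $Q$.
\item[\rm(ii)] At most $3f_0+f_1$ hubs are not inner.
\end{itemize}
\end{claim}

\begin{proof}
Let $s$ be an inner hub.
If $z$ is a $4$-vertex adjacent to $s$, say $L(z)=sas'b$, then the two faces on the edge $za$ of $L(s)$ are $zas$ and $zas'$.
So $s'$ is a hub, and it is a partner of $s$.
If $z\in Q$, then one of any two opposite vertices of $L(z)$ is in $Q$ and is not a hub.
Thus $s$ has no neighbor in $Q$.

For (i), it remains to find a $4$-vertex adjacent to $s$.
Since $s$ is a $6$-vertex outside $F\cup K$, the maximality of $F_6$ gives a vertex $z\in F\cup Q$ with $W(s)\cap W(z)\ne\emptyset$.
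If $z$ is not adjacent to $s$, then $L(s)$ and $L(z)$ share an edge.
As $s$ is inner, this makes $z$ a hub, which is impossible for a vertex of $F\cup Q$.
So $z$ is adjacent to $s$, and in particular $z$ is colored.
Since $s$ is not happy, Claim~\ref{clm:happy}(iii) shows that $z\notin F_6$.
Hence $z$ is a $4$-vertex.

For (ii), let $s$ be a hub that is not inner, and take an edge $e$ of $L(s)$ that is on the link of no other hub.
The ends of $e$ have no tokens, so the face on $e$ that avoids $s$ is counted by $f_0$ or $f_1$.
This face and $e$ together determine $s$.
A face counted by $f_1$ has at most one edge whose ends have no tokens, and (ii) follows.
\end{proof}

Choose a maximal family $\mathcal M$ of disjoint pairs of inner hubs such that the two hubs of each pair are partners, and hubs from different pairs do not touch.
Let $m=|\mathcal M|$.

\begin{claim}\label{clm:count}
We have $h\le9f_0+3f_1+26m$.
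\end{claim}

\begin{proof}
Let $A$ be the set of the $2m$ hubs in the pairs.
Let $B$ be the set of hubs outside $A$ that are not inner or touch a hub of $A$.
Partners share two edges of their links, so the hubs of one pair touch at most eight other hubs.
By Claim~\ref{clm:hubs}(ii), $|B|\le3f_0+f_1+8m$.

A hub outside $A\cup B$ is inner, and so it has a partner.
This partner is not in $A$, because partners touch, and thus it is in $B$ by the maximality of $\mathcal M$.
The link of a hub in $B$ has at most five edges on links of hubs outside $A\cup B$.
So a hub in $B$ has at most two partners outside $A\cup B$.
Therefore $h\le|A|+3|B|\le9f_0+3f_1+26m$.
\end{proof}

\begin{claim}\label{clm:exchange}
There are independent dominating sets $D_1',\ldots,D_4'$ of total size $\sum_j|D_j|-m$ such that for each $x\in Q$, some $D_j'$ contains both $x$ and $x^*$.
\end{claim}

\begin{proof}
Let $\{s,s'\}\in\mathcal M$, and let $Z$ be the non-empty set of $4$-vertices adjacent to both $s$ and $s'$.
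A vertex $w$ of $L(s)$ belongs to $Z$ if and only if both edges of $L(s)$ at $w$ lie on $L(s')$.
So if $Z$ contains two vertices at distance $2$ on $L(s)$, then it contains the vertex between them.
If $Z$ contains two opposite vertices of $L(s)$, then $N_G(s)=N_G(s')$.
By planarity the two links then coincide, and $G$ is the graph excluded at the start of the proof.
Hence $Z$ consists of at most three consecutive vertices of $L(s)$, and we can choose $z\in Z$ with $Z\subseteq N_G[z]$.

Take an index $j$ with $s,s'\in D_j$, and replace $s$ and $s'$ in $D_j$ by $z$.
Let $D_1',\ldots,D_4'$ be the result of doing this for all pairs of $\mathcal M$ simultaneously.

The neighbors of $z$ are $s$, $s'$, and two vertices $a,b$ adjacent to both $s$ and $s'$.
Thus $a,b\notin D_j$.
A $4$-vertex is adjacent to at most two hubs, so none of $z,a,b$ is the vertex chosen for another pair.
Hence the new sets are independent, and their total size has dropped by exactly $m$.

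For domination, it is enough by symmetry to consider the vertices of $N_G[s]$.
The vertex $z$ dominates $s$ and $Z$.
Let $w\in N_G(s)\setminus Z$.
Since $s$ is inner, an edge of $L(s)$ at $w$ lies on the link of a hub $s''\notin\{s,s'\}$.
This hub touches $s$, so it lies in $D_j$ and belongs to no pair of $\mathcal M$.
Thus $s''\in D_j'$, and it dominates $w$.

Finally, if $x\in Q$, then $x$ and $x^*$ lie in the same color class.
Only inner hubs were removed, and neither $x$ nor $x^*$ is an inner hub by Claim~\ref{clm:hubs}(i).
\end{proof}

Put $g=\frac{f_0}6+\frac{f_1}{30}+m$.
By \eqref{eq:faces} and Claim~\ref{clm:count},
\[2n-4\le55f_0+19f_1+156m\le570g.\]
Combining this with \eqref{eq:total}, \eqref{eq:faces}, and Claims~\ref{clm:discharge} and~\ref{clm:exchange}, we obtain
\begin{align*}
\sum_{j=1}^4|D_j'|&\le n+q+h+\frac{2f_1}{15}-m=n+q+\frac{2n-4}6-g\\
&\le n+q+\left(\frac16-\frac1{570}\right)(2n-4)\le\left(\frac43-\frac1{285}\right)n+q.\qedhere
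\end{align*}
\end{proof}

We now deduce Theorem~\ref{thm:tri}.
Let $T$ be a triangulation other than $K_3$ and $K_{2,2,2}$, and let $\ell$ be the number of its octahedral faces.
Delete the vertices of all these faces.
What remains is a triangulation $G$, say with $n$ vertices.
The $\ell$ deleted triples lie in distinct faces of $G$, which we call {\it filled}.
Since $\ell\le2n-4$, we have $|V(T)|=n+3\ell\le7n$.

An independent set $D$ of $G$ has at most one vertex on each filled face.
So the triple in that face has a vertex with no neighbor in $D$, and adding this vertex to $D$ dominates the triple.
If $D$ has no vertex on the face, then any vertex of the triple may be added, and so we can also dominate any one prescribed vertex of the face.

\medskip
{\bf Case 1}: $G$ is $K_3$ or $K_{2,2,2}$.

If $G=K_3$, then $\ell=2$.
Each deleted vertex dominates its own triple and two vertices of $G$, and a suitable choice of one vertex from each triple gives $i(T)\le2$.
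If $G=K_{2,2,2}$, then $\ell\ge1$.
Take a vertex $x$ on a filled face.
The vertex of $G$ opposite to $x$ dominates $G-x$ and is not on that face.
Adding one vertex from each triple, including a neighbor of $x$, gives $i(T)\le1+\ell$.
Either way, $i(T)\le\frac13|V(T)|-1$ and $|V(T)|\le30$, so the theorem holds.

\medskip
{\bf Case 2}: $G$ is neither $K_3$ nor $K_{2,2,2}$.

Let $q$ and $D_1,\ldots,D_4$ be as in Theorem~\ref{thm:four}.
Each octahedral face of $G$ has a vertex $x$ on a filled face $\varphi$, since otherwise it would be an octahedral face of $T$ and would have been deleted.
For each octahedral face of $G$, fix such $x$ and $\varphi$, and remove $x$ from one set $D_j$ that contains both $x$ and $x^*$.
The $q$ chosen faces $\varphi$ are distinct, as the chosen vertices are distinct and pairwise non-adjacent.

The vertex $x^*$ has degree at least $5$ in $G$, so it stays in $D_j$, and it dominates $N_G(x)$.
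Hence the only vertices of $G$ that $D_j$ no longer dominates are those removed from it.
For each such vertex $x$, the set $D_j$ now has no vertex on the corresponding face $\varphi$.
We can therefore extend each of the four sets to an independent dominating set of $T$ by adding one vertex from every triple.
This gives
\[4i(T)\le\left(\frac43-\frac1{285}\right)n+q-q+4\ell=\frac43|V(T)|-\frac n{285}.\]
Since $n\ge\frac17|V(T)|$, we conclude that $i(T)\le\left(\frac13-\frac1{7980}\right)|V(T)|$, which proves Theorem~\ref{thm:tri}.

\end{document}
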